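\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{An approximate version of Burr's conjecture\\ for nearly balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured that a tree with colour classes of sizes $t_1\ge t_2$ has Ramsey number $\max\{2t_1,t_1+2t_2\}-1$. For every fixed ratio $t_1/t_2>7/4$ there are trees that exceed this value by a linear term. We prove that the conjecture is asymptotically true for all trees with $t_1\le 1.01\,t_2$, whatever their degrees. In particular, every balanced tree of order $k$ has Ramsey number $3k/2+o(k)$.

We also show that any two trees satisfy $r(T,T')\le |T|+|T'|-\sigma+o(|T|+|T'|)$, where $\sigma$ is the size of the smallest of their four colour classes.
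\end{abstract}

\section{Introduction}

We study to what extent the Ramsey number of a tree is governed by its bipartition. The Ramsey number $r(T,T')$ is the least $n$ such that every red/blue colouring of the edges of $K_n$ contains a red copy of $T$ or a blue copy of $T'$, and $r(T):=r(T,T)$. Throughout, $T$ and $T'$ are trees whose colour classes have sizes $t_1\ge t_2\ge1$ and $t_1'\ge t_2'\ge 1$, respectively.

\begin{conjecture}[Burr~\cite{burr}]\label{conj}
If $t_2\ge2$, then $r(T)=\max\{2t_1,\,t_1+2t_2\}-1$.
\end{conjecture}

The conjectured value is always a lower bound, but it is not always correct. A central problem has therefore been to find the ratios $t_1/t_2$ for which it is correct at least asymptotically (see~\cite{drs}). To our knowledge, there was no fixed ratio for which this was known to hold for all trees, not even the ratio~$1$. Our main result settles the problem for an interval of ratios.

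\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a $k_0$ such that every tree $T$ with $|T|\ge k_0$ and $t_1\le 1.01\,t_2$ satisfies
\[
t_1+2t_2-1\le r(T)\le (1+\eta)(t_1+2t_2).
\]
\end{theorem}

Conjecture~\ref{conj} holds for paths, by a theorem of Gerencs\'er and Gy\'arf\'as~\cite{gg}. Haxell, \L uczak and Tingley~\cite{hlt} proved it asymptotically for trees of maximum degree $o(|T|)$. Montgomery, Pavez-Sign\'e and Yan~\cite{mpy} proved it exactly for trees of maximum degree at most $c|T|$, where $c>0$ is a small constant. Yan~\cite{yan} obtained exact results for pairs of trees, again under a degree restriction.

Vertices of large degree change the picture. Grossman, Harary and Klawe~\cite{ghk} found double stars for which the conjecture is off by one. Norin, Sun and Zhao~\cite{nsz} showed that for double stars it is asymptotically correct if $t_1/t_2\le1.699$, but off by a linear term if $7/4<t_1/t_2<105/41$. Recently, Das, Reed and Skokan~\cite{drs} proved that for $t_1\ge 2t_2$, the largest possible value of $r(T)$ is $2t_1+\Theta(\max\{t_2^2/t_1,\sqrt{t_2}\})$. So the conjecture fails asymptotically for every fixed ratio above $7/4$, and double stars are not always the worst trees.

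The upper bound of~\cite{drs} is sharper than the general bounds when $t_1\ge500\,t_2$. For arbitrary trees outside that range, the best bound we know of is $r(T,T')\le|T|+|T'|-O(1)$. Its asymptotic form is due to Piguet and Stein~\cite{ps}, and Zhao~\cite{zhao} showed that $r(T)\le 2|T|-2$ for large trees. It now follows for all trees from the recent proof of the Erd\H os--S\'os conjecture (see~\cite{rs,wood}). Our second result improves this bound for all pairs of trees whose colour classes have linear size.

\begin{theorem}\label{thm:pair}
For every $\eta>0$ there is a $k_0$ such that all trees $T,T'$ with $|T|+|T'|\ge k_0$ satisfy
\[
r(T,T')\le(1+\eta)\bigl(|T|+|T'|-\min\{t_2,t_2'\}\bigr).
\]
In particular, $r(T)\le 2t_1+t_2+o(|T|)$ for every tree $T$.
\end{theorem}

Call a tree \emph{balanced} if its colour classes differ in size by at most one. Theorem~\ref{thm:pair} implies that the formula of Gerencs\'er and Gy\'arf\'as for two paths holds asymptotically for any two balanced trees. In fact, only the smaller tree needs to be balanced.

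\begin{corollary}\label{cor}
If $T'$ is balanced and $t_2\ge t_2'$, then $r(T,T')=|T|+|T'|/2+o(|T|)$.
\end{corollary}

The constant $1.01$ in Theorem~\ref{thm:main} is not optimised. We do not decide the ratios between $1.01$ and $7/4$, nor whether the exact formula holds for balanced trees.

\medskip

Our proof builds on the approach of Piguet and Stein~\cite{ps} to the Loebl--Koml\'os--S\'os conjecture, which goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}. The tree is cut into small pieces by a bounded number of seeds. The seeds are placed at the two ends of an `edge', and the pieces go into a matching structure which is found by an argument of Gallai--Edmonds type. We also use fractional matchings that load the two ends of an edge unequally, as in~\cite{hlt} and in the work of Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{dprs}.

In~\cite{aks,dprs,ps}, at least one end of the edge has degree at least $|T|$. In our setting all degrees may be close to $3|T|/4$, in both colours. Our main new tool, Lemma~\ref{lem:key}, needs only that the \emph{union} of the two neighbourhoods is as large as the tree. Its other assumptions are verified with the help of the second colour.

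\medskip

Section~\ref{sec:prelim} contains the facts on regularity that we need, and our lemmas on fractional embeddings. Theorems~\ref{thm:main} and~\ref{thm:pair} are proved together in Section~\ref{sec:proof}. In Section~\ref{sec:ext} we deduce Corollary~\ref{cor} and extend the theorems to graphs that are close to trees.

\section{Preliminaries}\label{sec:prelim}

For a set $X$ of vertices, $N(X)$ is the union of the neighbourhoods of its elements; it may meet $X$. For a function $w$ on the vertices we write $w(X):=\sum_{x\in X}w(x)$. We freely use the theorems of Hall (also in its defect and fractional forms), K\"onig and Carath\'eodory, and the inequalities of Chebyshev and Hoeffding.

\subsection{Regularity}

A pair $(C,D)$ of disjoint vertex sets is \emph{$\varepsilon$-regular} if, for all $X\subseteq C$ and $Y\subseteq D$ with $|X|\ge\varepsilon|C|$ and $|Y|\ge\varepsilon|D|$, the edge densities of $(X,Y)$ and $(C,D)$ differ by less than $\varepsilon$. In a red/blue complete graph, a pair is regular in red if and only if it is regular in blue.

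\begin{theorem}[Szemer\'edi~\cite{sze}]\label{thm:reg}
For every $\varepsilon>0$ there is an $L_0$ such that every graph of sufficiently large order $n$ has $L$ disjoint vertex sets of equal size, where $1/\varepsilon\le L\le L_0$, that cover all but at most $\varepsilon n$ vertices, and such that all but at most $\varepsilon L^2$ pairs of these sets are $\varepsilon$-regular.
\end{theorem}

These sets are the \emph{clusters}. Let $(C,D)$ be $\varepsilon$-regular with density at least $\delta$, and let $Y\subseteq D$ have size at least $\varepsilon|D|$. A vertex of $C$ is \emph{typical} to $Y$ if it has at least $(\delta-\varepsilon)|Y|$ neighbours in $Y$. By the definition of regularity,
\begin{equation}\label{eq:typ}
\text{all but at most $\varepsilon|C|$ vertices of $C$ are typical to $Y$.}
\end{equation}

We also need the following form of the theorem of K\H ov\'ari, S\'os and Tur\'an~\cite{kst}. For fixed $c>0$ and $q$ and for large $n$, every bipartite graph with $n$ vertices on each side and at least $cn^2$ edges contains $K_{q,q}$.

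\subsection{Patterns and matchings}\label{sec:pat}

Consider the tree with two adjacent \emph{centres} $A$ and $B$, and with three paths, of lengths $1$, $2$ and $3$, starting at each centre. These paths, without the centres, are its \emph{legs}. The legs of length $1$ are \emph{short} and the others are \emph{long}. A vertex of a leg is \emph{odd} or \emph{even} according to its distance from the centre of that leg.

A \emph{pattern} $F$ assigns positive weights to the twelve vertices of the legs, so that the weights do not decrease along any leg as we move away from its centre. The three legs at $A$ form the \emph{$A$-half}. Let $a_1$ and $a_2$ be the total weights of its odd and even vertices, and set $a:=a_1+a_2$. Define the $B$-half and $b_1,b_2,b$ in the same way.

The two colour classes of $F$ have weights $a_1+b_2$ and $a_2+b_1$. We denote these two numbers by $f_1\ge f_2$, and set $f:=f_1+f_2$. Let $\pi$ be the total weight of the last vertices of the four long legs. Note that $\pi\ge a_2+b_2$. We may always exchange the names of $A$ and $B$.

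Let $uv$ be an edge of a graph $G$. A \emph{placement} of $F$ at $(u,v)$ is a random homomorphism from the above tree to $G$ that maps $A$ to $u$ and $B$ to $v$. The \emph{load} of a vertex of $G$ is the expected total weight mapped to it. We say that $F$ \emph{fits} in $G$ if it has a placement in which all loads are at most~$1$.

Loads are linear. So we can place the legs one at a time, and we can split a leg into scaled copies that are placed separately. During such a process, the \emph{free capacity} of a vertex is $1$ minus its current load. To \emph{put} a leg or a half on an edge $(x,x')$ means to map its odd vertices to $x$ and its even vertices to $x'$. This is allowed if $x$ is adjacent to the image of the centre.

Given $w:V(G)\to[0,\infty)$, the \emph{cost} of a homomorphism $\varphi$ is the sum, over the twelve vertices $z$, of the weight of $z$ times $w(\varphi(z))$. Linear programming duality and complementary slackness give the following.

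\begin{lemma}\label{lem:dual}
Let $\Phi$ be a non-empty set of homomorphisms, and let $\Lambda$ be the least possible maximum load of a distribution on $\Phi$. Then there is a $w\ge0$ with $w(V(G))=1$ for which the least cost in $\Phi$ is $\Lambda$. Any optimal distribution uses only homomorphisms of cost $\Lambda$, and gives load $\Lambda$ to each vertex $x$ with $w(x)>0$.
\end{lemma}

Our first sufficient condition for a pattern to fit concerns bipartite subgraphs.

\begin{lemma}\label{lem:bip}
Let $\tau_1,\tau_2$ be the numbers $f_1,f_2$ in either order, and let $d\ge\tau_1$. Let $X\neq\emptyset$ and $O$ be disjoint vertex sets of $G$ with $d|X|\ge\tau_2|O|$. If each vertex of $X$ has at least $d$ neighbours in $O$, then $F$ fits in $G$.
\end{lemma}

\begin{proof}
We use only edges between $X$ and $O$. Choose a non-empty $X'\subseteq X$ that maximises $\kappa:=|X'|/|N(X')|$, and set $O':=N(X')$. Then $d\kappa\ge\tau_2$. Each $O''\subseteq O'$ has at least $\kappa|O''|$ neighbours in $X'$, since otherwise deleting these neighbours from $X'$ would increase the ratio. So each vertex of $O'$ can distribute $\kappa$ units among its neighbours in $X'$ in such a way that no vertex receives more than one unit in total.

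By averaging, some $v\in O'$ has at least $d\kappa\ge\tau_2$ neighbours in $X'$. Let $u$ be one of them. We may assume that $a_1+b_2=\tau_1$. Put the $A$-half on $(x,x')$, where $x\in N(u)$ is uniformly random and $x'$ is chosen in proportion to the distribution of $x$. Map the odd vertices of the $B$-half to a uniformly random $y\in N(v)\cap X'$. The loads are now at most $a_1/d\le 1$ on $O'$ and at most $(a_2+b_1)/\tau_2=1$ on $X'$.

Each $y$ has at least $a_1+b_2$ neighbours in $O'$. So the even vertices of the $B$-half can be spread greedily over the free capacity of these neighbours.
\end{proof}

In particular, if $F$ has integer weights, then
\begin{equation}\label{eq:K}
F\text{ fits in }K_{f_1,f_2}.
\end{equation}

An independent set $J$ is \emph{deficient} if $|J|\ge2$ and $|J|>|N(J)|$. The next lemma is the version of the Gallai--Edmonds theorem that suits fractional matchings.

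\begin{lemma}\label{lem:GE}
Let $k$ be a positive integer and let $P\subseteq N(u)$ satisfy $|P|\ge k$. Then either some $k$ vertices of $P$ can be assigned distinct neighbours, or there is a deficient set $J\subseteq P$ such that $|J|-|N(J)|>|P|-k$ and $N(J)$ can be matched into $J$.
\end{lemma}

\begin{proof}
If the first alternative fails, then some $X\subseteq P$ has $|X|-|N(X)|>|P|-k$. The set $J:=X\setminus N(X)$ is independent, and $N(X)$ contains the disjoint sets $N(J)$ and $X\setminus J$. Hence $|J|-|N(J)|>|P|-k$.

Now choose an independent $J\subseteq P$ that maximises $|J|-|N(J)|$. As $u\in N(J)$, it is deficient. If some $C\subseteq N(J)$ had fewer than $|C|$ neighbours in $J$, then deleting them from $J$ would increase the difference. So Hall's theorem gives the matching.
\end{proof}

Let $F$ have integer weights. We call a set $P$ of at least $f$ vertices \emph{spacious} if
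\begin{enumerate}[(a)]
\item some $f$ vertices of $P$ can be assigned distinct neighbours, or
\item $3\pi\le f$, and there is a matching of at least $2\pi$ edges that all meet $P$.
\end{enumerate}

\begin{lemma}\label{lem:spacious}
If $uv$ is an edge of $G$ and both $N(u)$ and $N(v)$ are spacious, then $F$ fits in $G$.
\end{lemma}

\begin{proof}
For a set of type (a), we use the edge from a uniformly random one of the $f$ vertices to its assigned neighbour. For a set of type (b), we use a uniformly random edge of the matching, starting at an end in the set. If both sets have type (a), put the two halves on these random edges. All loads are at most $a/f+b/f=1$.

Otherwise $3\pi\le f$, and we put only the long legs on the random edges. Let $\pi_A$ be the contribution of the $A$-half to $\pi$. The long legs at $A$ weigh at most $3\pi_A$, and their odd and their even vertices each weigh at most $2\pi_A$. So, for either type, they cause loads of at most $\pi_A/\pi$. The same holds for $B$, and thus all loads are at most $1$. As $u$ and $v$ have degree at least $f$, there is enough free capacity for the short legs.
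\end{proof}

\subsection{Two neighbourhoods with a large union}

Let $G$ be a graph on a set $V$ of $N$ vertices, and let $F$ be a pattern. We say that $P\subseteq V$ \emph{has room for $(p_1,p_2,e)$} if every $Z\subseteq V$ with $|Z|>N-f$ and $|Z\cap P|\le1$ satisfies
\begin{equation}\label{eq:room}
|P|-1\ge p_1+\Bigl(1-\frac c{p_1}\Bigr)p_2+e,\qquad\text{where } c:=\min\{p_1,|P\cap N(Z)|\}.
\end{equation}
This certainly holds if $|P|-1\ge p_1+p_2+e$. Also, if $p_1,p_2\le d$ and $|P\cap N(Z)|\ge c_0$, where $0\le c_0\le d$, then the right-hand side of~\eqref{eq:room} is at most
\begin{equation}\label{eq:room2}
p_1+(1-c_0/d)\,p_2+e\ \le\ 2d-c_0+e.
\end{equation}

The following lemma is our main tool. The parameter $\lambda$ sets aside a small part of the $A$-half for separate treatment. It is zero in all applications but one.

\begin{lemma}\label{lem:key}
Let $h\ge2$, and suppose that no weight of $F$ exceeds $h$ times another. Let $uv$ be an edge, and set $P:=N(u)$ and $Q:=N(v)$. Let $0\le\lambda<1$, set
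\[
e:=\lambda a,\qquad (p_1,p_2,q_1,q_2):=\bigl((1-\lambda)a_1,(1-\lambda)a_2,b_1,b_2\bigr),
\]
and let $\max\{p_1+q_2,p_2+q_1\}\le d\le f$. Then $F$ fits in $G$, provided that
\begin{enumerate}[(i)]
\item $|P\cup Q|\ge f+h$,
\item the vertices of degree less than $d$ are pairwise adjacent,
\item if $a_2+b_2>d$, then $G$ has no deficient set,
\item if $\lambda>0$, then $P$ contains at least $d+e$ vertices of degree at least $d+e$, and
\item $P$ has room for $(p_1,p_2,e)$, and $Q$ has room for $(q_1,q_2,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ does not fit. Apply Lemma~\ref{lem:dual} to the homomorphisms at $(u,v)$ that put each half on an edge. We obtain $\Lambda>1$ and a function $w$. Set
\[
\alpha:=\min_{x\in P,\ x'\in N(x)}\bigl(p_1w(x)+p_2w(x')\bigr),\qquad
\beta:=\min_{y\in Q,\ y'\in N(y)}\bigl(q_1w(y)+q_2w(y')\bigr),
\]
and $\theta:=\alpha/(p_1+p_2)$. Then $\alpha+\beta+e\theta=\Lambda>w(V)$.

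Fix an optimal distribution, and let $\ell$ be its load divided by $\Lambda$. Let $Z$ be the set of zeros of $w$, and let $W:=P\cup Q$. We have $\ell(V)<f$, and $\ell=1$ outside $Z$. Hence $|Z|>N-f$, and $|Z\cap W|>h$ by~(i).

Let $\nu(\tau)$ be the number of vertices $x$ with $w(x)\ge\tau$. If $\lambda>0$, then $\nu(\theta)\ge d+e$. Indeed, either all the vertices from~(iv) have $w\ge\theta$, or one of them has $w<\theta$, and then all its neighbours have $w>\theta$.

Consider a sequence $(\tau_1,d_1),\dots,(\tau_j,d_j)$ of pairs of reals with all $d_i\ge0$. Its \emph{value} is $\sum d_i\tau_i$. Write $\Sigma_i:=d_1+\dots+d_i$. The $i$th entry is \emph{early} if $\Sigma_i\le\min\{d,\nu(\tau_i)\}$, and \emph{late} if $\Sigma_i+e\le\nu(\tau_i)$. The sequence is \emph{admissible} if it consists of early entries followed by late entries.

Given an admissible sequence, insert $(\theta,e)$ after the early entries if $e>0$. Each entry $(\tau_i,d_i)$ in turn can then be given $d_i$ unused vertices with $w\ge\tau_i$, where fractions of vertices are allowed. So the value plus $e\theta$ is at most $w(V)$. It therefore suffices to find an admissible sequence of value at least $\alpha+\beta$.

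\medskip

Among the vertices of degree less than $d$, if there are any, let $z_0$ minimise $w$. By~(ii),
\begin{equation}\label{eq:z0}
\text{each $x\ne z_0$ has degree at least $d$, or a neighbour $x'$ with $w(x')\le w(x)$.}
\end{equation}
The rest of the proof is symmetric in the two halves. So we may assume that $Q\cap Z$ contains a vertex $y\ne z_0$. Let $x_0$ minimise $w$ on $P\setminus\{z_0\}$, which is non-empty by~(v). Set
\begin{gather*}
\gamma:=\frac{\beta}{q_2},\qquad \rho:=w(x_0),\qquad \rho':=\frac{\alpha-p_1\rho}{p_2},\\
c:=\min\{p_1,|P\cap N(Z)|\},\qquad g:=1-\frac c{p_1},\qquad D:=p_1+gp_2=c+gp_1+gp_2.
\end{gather*}
We have $w\ge\alpha/p_1$ on $P\cap N(Z)$, $w\ge\gamma$ on $N(y)$, and $w\ge\rho'$ on $N(x_0)$. Using~\eqref{eq:z0} and $\nu(0)=N\ge f$, we obtain
\begin{equation}\label{eq:lev1}
\nu(\alpha/p_1)\ge c,\qquad \nu(\gamma)\ge d,\qquad\text{and}\qquad \nu(\rho')\ge d\ \text{ if }\rho'>\rho.
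\end{equation}
If $g=0$, then $(\alpha/p_1,p_1),(\gamma,q_2)$ is admissible and we are done. So let $g>0$. We claim that
\begin{equation}\label{eq:lev2}
\nu(\rho)\ge D+e\qquad\text{and}\qquad\nu(\min\{\rho,\gamma\})\ge D+q_2+e.
\end{equation}
Each inequality is clear if its threshold is $0$, because $D+q_2+e\le f$. If $\rho>0$, then $Z\cap P\subseteq\{z_0\}$, so $|P|-1\ge D+e$ by~(v). If also $\gamma>0$, then $y$ has at least $d$ neighbours. Fewer than $p_1$ of them lie in $P$, since $g>0$. So at least $q_2$ lie outside $P$, which proves~\eqref{eq:lev2}.

Note that $c+gp_2$ is a convex combination of $p_1$ and $p_2$, and so is at most $d$. Both of the sequences
\begin{gather*}
(\alpha/p_1,c),\ (\rho',gp_2),\ (\rho,gp_1),\ (\gamma,q_2),\\
(\alpha/p_1,c),\ (\gamma,q_2),\ (\rho',gp_2),\ (\rho,gp_1)
\end{gather*}
have value $\alpha+\beta$. By~\eqref{eq:lev1} and~\eqref{eq:lev2}, the first is admissible if $\gamma\le\rho$. (Its second entry is early if $\rho'>\rho$, and late otherwise.) If $\gamma>\rho$, then the second is admissible whenever $\rho'\le\rho$ or $c+gp_2+q_2\le d$. Thus we may assume that
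\[
\gamma>\rho,\qquad \rho'>\rho,\qquad c+gp_2+q_2>d.
\]
The first two inequalities give $\alpha,\beta>0$. The third gives $p_2>p_1$ and $p_2+q_2>d$, and hence $q_2>q_1$. By~(iii), there is no deficient set.

\medskip

As $\alpha,\beta>0$, the set $I:=W\cap Z$ has no neighbour in $Z$. So $I$ is independent, and
\[
|N(I)|\ge|I|\ge f+h-\ell(W\setminus Z)>h+\ell(Z)+|N(I)\setminus W|.
\]
Hence the set $K:=N(I)\cap W$ satisfies $\ell(K)=|K|>h+\ell(Z)$.

Our distribution puts each half only on edges of least cost. So, whenever the odd vertices of a half go to $K$, its even vertices go to $Z$. The even vertices are heavier, and thus odd vertices contribute at most $\ell(Z)$ to $\ell(K)$. The even vertices of halves whose odd vertices go to $z_0$ contribute at most $h\,\ell(z_0)\le h$. It follows that some half is put, with positive probability, on an edge $(x,z)$ with $z\in K$ and $x\ne z_0$. Note that $w(z)>0$ and that $z$ has a neighbour in $Z$.

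Suppose it is the $B$-half. Then $q_2w(z)\le\beta$. If $z\in Q$, then $\beta\le q_1w(z)$, which contradicts $q_2>q_1$. So $z\in P$, and $\alpha\le p_1w(z)\le p_1\gamma$. The single entry $(\gamma,p_1+q_2)$ is admissible and has value at least $\alpha+\beta$.

Suppose it is the $A$-half. In the same way $z\in Q$, and so $\beta\le q_1w(z)$. Since $w(x)\ge\rho$, we have $w(z)\le\rho'$. Thus
\[
(\alpha/p_1,c),\ (\rho',gp_2+q_1),\ (\rho,gp_1)
\]
has value at least $\alpha+\beta$. It is admissible, as $c+gp_2+q_1\le p_2+q_1\le d$ and $D+q_1+e\le\nu(\rho)$ by~\eqref{eq:lev2}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pair}}\label{sec:proof}

\subsection{Overview}

Both theorems will follow from a Ramsey result for patterns. For a second pattern $F'$ we use the notation of Section~\ref{sec:pat} with primes.

\begin{proposition}\label{prop}
Let $h\ge10$ be an integer. Let $F$ and $F'$ be patterns with integer weights, in each of which no weight exceeds $h$ times another. Suppose that
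\begin{enumerate}[1.]
\item $N\ge f+f'-\min\{f_2,f_2'\}+2h$, or
\item $F=F'$, $f_2\ge1000h$, $f_1\le1.01f_2$, and $N\ge f_1+2f_2+2h$.
\end{enumerate}
Then, in every red/blue colouring of $K_N$, either $F$ fits in the red graph or $F'$ fits in the blue graph.
\end{proposition}

We call the two alternatives Case~1 and Case~2. They lead to Theorem~\ref{thm:pair} and Theorem~\ref{thm:main}, respectively.

We first deduce the theorems from Proposition~\ref{prop}. In Section~\ref{sec:part} we cut each tree into seeds and small pieces, and record the sizes of the pieces in a pattern. In Section~\ref{sec:good} we apply Proposition~\ref{prop} to a random sample of the host graph, which is small enough to avoid all irregular pairs. This shows that one of the patterns can be placed at a positive proportion of all edges. These edges contain a large complete bipartite graph, which will receive the seeds. The pieces are then embedded in regular pairs in Section~\ref{sec:emb}.

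The remaining subsections prove Proposition~\ref{prop}. A deficient set of one colour is a clique of the other colour with many common neighbours. We use this in Section~\ref{sec:def} to obtain conditions~(ii) and~(iii) of Lemma~\ref{lem:key}. In Sections~\ref{sec:c1} and~\ref{sec:c2} we choose the edge $uv$.

\subsection{Preparations}

Let $h\ge1000$ be an integer and set $\xi:=1/h$. Choose $N$ so that $\xi N\ge1000h$ and $N^2\exp(-\xi^4N/2)<1/4$. Set
\[
\delta:=\frac1{100N^2}\qquad\text{and}\qquad\varepsilon:=\frac{\delta\xi^6}{10},
\]
and let $L_0$ be given by Theorem~\ref{thm:reg}. Set $\beta:=\varepsilon\xi^4/L_0^3$ and $q:=\lceil12/\beta\rceil$. Let $n$ be large in terms of all these constants.

For Theorem~\ref{thm:pair}, set $R:=|T|+|T'|-\min\{t_2,t_2'\}$. For Theorem~\ref{thm:main}, set $T':=T$ and $R:=t_1+2t_2$. As $\xi$ is arbitrarily small, the upper bounds follow if we find a red $T$ or a blue $T'$ in every colouring of $K_n$ whenever
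\begin{equation}\label{eq:R}
R\le(1-110\xi)n.
\end{equation}
The lower bound in Theorem~\ref{thm:main} is Burr's; we recall it in Section~\ref{sec:cor}.

Fix a colouring of $K_n$ and apply Theorem~\ref{thm:reg} to the red graph. We obtain $L$ clusters of some size $s$. Keep an edge only if it lies in a regular pair in which its colour has density at least $\delta$, and call the resulting coloured graph $G$. Two independent uniformly random vertices fail to be adjacent in $G$ with probability at most $5\varepsilon+\delta\le6\delta$.

\subsection{Partitioning the tree}\label{sec:part}

We choose a set of at most $q$ vertices of $T$, the \emph{seeds}. The components that remain after their deletion are the \emph{shrubs}. They will satisfy the following conditions (compare~\cite{hp,ps}).
\begin{enumerate}[(I)]
\item Each shrub has at most $\beta n$ vertices.
\item Each shrub is adjacent to one or two seeds. If there are two, then they lie in the same colour class and have different neighbours in the shrub.
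\end{enumerate}

Root $T$ arbitrarily. As long as possible, take a deepest vertex whose current subtree has more than $\beta n$ vertices, make it a seed, and remove its subtree. At the end, make the root a seed. This gives at most $2/\beta$ seeds and ensures~(I).

Let $T_0$ be the smallest subtree containing these seeds, and add all vertices of degree at least $3$ in $T_0$. There are now at most $4/\beta$ seeds, and they divide $T_0$ into fewer than $4/\beta$ paths. On each path of odd length at least $3$, add the neighbour of one end. Then add the middle vertex of each path of length $2$. Now every path has length $1$ or even length at least $4$, and~(II) follows.

Call the seeds in one colour class \emph{$A$-seeds} and the others \emph{$B$-seeds}. Root each shrub at a vertex adjacent to a seed. Its vertices at odd distance from the root are \emph{middle} vertices, and those at positive even distance are \emph{far} vertices. If the shrub is adjacent to a second seed, then the neighbour of that seed is a far vertex, which we call the \emph{exit}.

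We assign each shrub adjacent to $A$-seeds to a leg at $A$, as follows.
\begin{itemize}
\item A single vertex goes to the short leg and contributes weight $1$.
\item A shrub with $i$ middle vertices and $j<i$ far vertices goes to the leg of length $2$ and contributes the weights $(1+j,\,i)$.
\item A shrub with $i\ge1$ middle vertices and $j\ge i$ far vertices goes to the leg of length $3$ and contributes the weights $(1,\,i,\,j)$.
\end{itemize}
Do the same for $B$, and then add $4\xi n$ to each of the twelve weights. The result is a pattern $F_T$ with weights between $4\xi n$ and $n$. Each colour class of a pattern has six weighted vertices. So the class weights of $F_T$ are $t_1+24\xi n$ and $t_2+24\xi n$, up to an error of at most $q$. Define $F_{T'}$ in the same way, taking $F_{T'}=F_T$ if $T'=T$.

\subsection{Finding many good pairs}\label{sec:good}

An ordered pair $(u,v)$ is \emph{good} if $uv$ is a red edge of $G$ and $F_T$ has a placement at $(u,v)$ in the red subgraph of $G$ with all loads at most $1-20\xi$, or if the same holds for blue and $F_{T'}$.

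\begin{lemma}\label{lem:good}
There are at least $n^2/(2N^2)$ good pairs.
\end{lemma}

\begin{proof}
Multiply all weights of $F_T$ and $F_{T'}$ by $\omega:=(1+30\xi)N/n$ and round up. This gives patterns $F$ and $F'$ in which no weight exceeds $h$ times another. The class weights of $F$ differ from $\omega(t_i+24\xi n)$ by at most $6$, and similarly for $F'$. By~\eqref{eq:R},
\[
\omega(R+72\xi n)+18+2h\le(1-8\xi)N+18+2h\le N.
\]
In the setting of Theorem~\ref{thm:main}, the term $24\xi\omega n\ge24000h$ also ensures that $f_2\ge1000h$ and $f_1\le1.01f_2$. So Proposition~\ref{prop} applies to $F$, $F'$ and $N$.

Let $uv$ be an edge of $G$ such that $(u,v)$ is not good. Lemma~\ref{lem:dual} gives a function $w_{uv}\ge0$ with sum $n$ for which every homomorphism at $(u,v)$, in the colour of $uv$, costs more than $(1-20\xi)n$. Here costs refer to $F_T$ or $F_{T'}$. All weights are at least $4\xi n$, so this bound on the costs survives when we replace $w_{uv}$ by $\min\{w_{uv},h\}$.

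Suppose the lemma is false, and choose vertices $x_1,\dots,x_N$ independently and uniformly. With probability at least $1/2$, no pair $(x_i,x_j)$ is good. With probability more than $3/4$, the vertices span a complete graph $K_N$ in $G$. Finally, condition on a pair $(x_i,x_j)$ for which $w_{x_ix_j}$ is defined. By Hoeffding's inequality,
\begin{equation}\label{eq:sample}
\sum_{l=1}^N w_{x_ix_j}(x_l)\le(1+\xi)N
\end{equation}
fails with probability at most $\exp(-\xi^4N/2)$. So some sample spans a $K_N$, has no good pair, and satisfies~\eqref{eq:sample} for all $i\ne j$.

By Proposition~\ref{prop}, $F$ or $F'$ has a placement in this $K_N$, in its own colour, at some $(x_i,x_j)$ and with loads at most $1$. Its expected cost is at most $(1+\xi)N$ by~\eqref{eq:sample}. But each homomorphism costs more than $\omega(1-20\xi)n>(1+\xi)N$, a contradiction.
\end{proof}

\subsection{The embedding}\label{sec:emb}

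We may assume that at least half of the good pairs are red. We work in the red subgraph of $G$ and embed $T$.

\paragraph{The seeds.}
For each good pair $(u,v)$ and each cluster $C$, record the sizes of $N(u)\cap C$, $N(v)\cap C$ and $(N(u)\cup N(v))\cap C$, rounded down to multiples of $\varepsilon s$. The number of possible records is bounded independently of $n$. By Lemma~\ref{lem:good} and the K\H ov\'ari--S\'os--Tur\'an theorem, there are sets $U_A,U_B$ of size $q$ such that all pairs in $U_A\times U_B$ are good, are red, and have the same record. These sets are necessarily disjoint. Embed the $A$-seeds in $U_A$ and the $B$-seeds in $U_B$.

\paragraph{The tracks.}
Fix $(u,v)\in U_A\times U_B$ and a placement which shows that this pair is good. Each leg is mapped to a random sequence of at most three clusters, in which consecutive clusters form regular pairs of density at least $\delta$. By Carath\'eodory's theorem, we can keep the distribution of each position while using at most $4L$ sequences for each leg. Discard the sequences of probability less than $\xi/L$, and rescale the others by a factor of at most $1/(1-4\xi)$. The remaining sequences are the \emph{tracks} of the leg.

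For a cluster $C$, let $x(C)$ be the expected weight that the tracks put on $C$ through the first vertices of the legs at $A$. Define $y(C)$ likewise for $B$. Then
\begin{gather*}
x(C)\le(1-16\xi)|N(u)\cap C|,\qquad y(C)\le(1-16\xi)|N(v)\cap C|,\\
x(C)+y(C)\le(1-16\xi)|(N(u)\cup N(v))\cap C|,
\end{gather*}
and the total expected weight on $C$ is at most $(1-16\xi)s$. Each track through $C$ contributes at least $(\xi/L)4\xi n\ge4\xi^2s$. So $C$ lies on at most $1/\xi^2$ tracks, and each of $x(C),y(C)$ is either $0$ or at least $4\xi^2s$.

The neighbourhoods of the vertices of $U_A\cup U_B$ divide $C\setminus(U_A\cup U_B)$ into a bounded number of cells. Put a proportion $\xi$ of each cell, rounded down, into a \emph{reserve} $C^0$, and put the rest into $C^1$. Let $(u',v')\in U_A\times U_B$. The rounding and the records cause errors of at most $2\varepsilon s$, and so
\begin{equation}\label{eq:hall}
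\begin{gathered}
|N(u')\cap C^1|\ge x(C),\qquad|N(v')\cap C^1|\ge y(C),\\
|(N(u')\cup N(v'))\cap C^1|\ge x(C)+y(C).
\end{gathered}
\end{equation}
Moreover, $u'$ has at least $3\xi^3s$ neighbours in $C^0$ if $x(C)>0$, and so does $v'$ if $y(C)>0$.

\paragraph{Allocating space.}
Send each shrub $S$ independently to a random track of its leg. For a track of probability $\phi$, consider the sum of $\lceil\xi|S|\rceil$ over its shrubs, their number of middle vertices, and their number of far vertices. Each of these has variance at most $\beta n^2$. There are at most $24L$ tracks. So, by Chebyshev's inequality and the choice of $\beta$, we may assume that none of these quantities exceeds its expectation by more than $\phi\xi n$.

Give each shrub $S$ a set of $\lceil\xi|S|\rceil$ \emph{candidates} for its root. They are to lie in $C^1$, where $C$ is the first cluster of its track, and to be adjacent to the image of the seed next to the root. If a leg has $j$ shrubs, then a track of this leg needs at most $\phi(j+2\xi n)$ candidates. Hence the legs at $A$ need at most $x(C)$ candidates in $C$, and the legs at $B$ need at most $y(C)$. By~\eqref{eq:hall} and Hall's theorem, we can choose all candidate sets disjoint. Embed each one-vertex shrub in its candidate.

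Write each track of a long leg as $(C_1,C_2,C_3)$, where $C_3:=C_1$ if the leg has length $2$. Choose sets $V_2\subseteq C_2^1$ and $V_3\subseteq C_3^1$ whose sizes exceed the expected numbers of middle and far vertices on the track by $2\phi\xi n$, rounded down. Since we added $4\xi n$ to every weight, the candidates and these sets together need at most $(1-16\xi)s$ vertices of each cluster. So we can choose them all disjoint. Even when all shrubs of the track are embedded, $V_2$ and $V_3$ each have at least $\xi^3s$ unused vertices.

\paragraph{The shrubs.}
We shall use at most $\xi^3s$ vertices of each reserve. A shrub on a track $(C_1,C_2,C_3)$ can then be embedded as follows. Suppose we are given sets $X_2\subseteq C_2$ and $X_3\subseteq C_3$ of at least $\xi^3s$ unused vertices each, and an image in $C_1$ for the root that is typical to $X_2$. If there is an exit, let $X_1$ be the set of unused neighbours in $C_1^0$ of the image of the second seed, so $|X_1|\ge\xi^3s$. Proceed from the root outwards. Map middle vertices to vertices of $X_2$ that are typical to $X_3$ and to $X_1$. Map the exit to $X_1$ and the other far vertices to $X_3$, always choosing vertices typical to $X_2$. By~\eqref{eq:typ}, there are at least $(\delta-\varepsilon)\xi^3s-2\varepsilon s-\beta n>0$ choices in each step.

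We treat the tracks one after the other. As long as some remaining shrub of the track has a candidate that is typical to the unused part of $V_2$, embed it from this candidate, taking for $X_2$ and $X_3$ the unused parts of $V_2$ and $V_3$. When this stops, the remaining shrubs have at most $\varepsilon s$ candidates altogether, by~\eqref{eq:typ}. So they have at most $\varepsilon s/\xi$ vertices.

Embed these shrubs in the reserves, taking for $X_2$ and $X_3$ the unused parts of $C_2^0$ and $C_3^0$. The relevant seed has at least $2\xi^3s$ unused neighbours in $C_1^0$, so one of them is typical to $X_2$ and can host the root. There are fewer than $q$ exits. Thus we use at most $q+\varepsilon s/\xi^3\le\xi^3s$ vertices of each reserve, as promised.

We have embedded $T$. It remains to prove Proposition~\ref{prop}.

\subsection{Deficient sets}\label{sec:def}

From now on, $F$, $F'$, $h$ and $N$ are as in Proposition~\ref{prop}, and we assume that equality holds in the bound on $N$. Suppose that a colouring of $K_N$, with vertex set $V$, is such that $F$ does not fit in red and $F'$ does not fit in blue. We write $N_r$ and $N_b$ for red and blue neighbourhoods.

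In Case~1, set $\sigma:=\min\{f_2,f_2'\}$, $m:=f-\sigma$ and $m':=f'-\sigma$. Then $m\ge f_1$ and $m'\ge f_1'$. In Case~2, set $m:=m':=f_2$; then $3m\le N\le3.012m$. In both cases
\[
N=f+m'+2h=f'+m+2h.
\]

A set $J$ that is deficient in one of the colours is \emph{harmless} if we are in Case~2 and $J$ has more than $m+\pi$ neighbours in that colour. In Case~1, no set is harmless. If a harmless set exists, then $N>2(m+\pi)$, and so
\begin{equation}\label{eq:pi}
\pi<0.51m,\qquad 3\pi\le f,\qquad m+\pi\ge2\pi.
\end{equation}
Consequently, if Lemma~\ref{lem:GE} with $k=f$ returns a harmless set, then $P$ is spacious.

\begin{lemma}\label{lem:split}
Every red-deficient set of size at least $m'+h$ is harmless. So is every blue-deficient set of size at least $m+h$.
\end{lemma}

\begin{proof}
By symmetry we prove only the first statement. Let $J$ be a counterexample, and set $C:=N_r(J)$, $W:=V\setminus C$ and $k:=|C|-m-h$. Every vertex of $J$ is joined in blue to all other vertices of $W$, and
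\begin{equation}\label{eq:W}
f'+h-k=|W|\ge|J|>m+h+k.
\end{equation}
If $k\le0$, then $W$ contains a blue $K_{f_1',f_2'}$, contrary to~\eqref{eq:K}. So $k>0$. We shall place $F'$ in blue, moving weight $k$ to $C$.

In Case~1, the bound $|J|\ge m'+h$ and~\eqref{eq:W} give
\begin{equation}\label{eq:case1}
0\le|W\setminus J|\le\sigma-k,\qquad\text{and hence}\qquad k\le\sigma\le m\quad\text{and}\quad3k\le m+2k\le f'.
\end{equation}
In Case~2, we have $k<N/2-m-h<m$ because $|C|<N/2$, and $k\le\pi$ because $J$ is not harmless.

There is a blue matching of size $k+2$ between $W$ and $C$. Otherwise K\"onig's theorem yields a red complete bipartite graph whose sides have size at least $m$ each and at least $N-k-1$ together. In Case~1 we have $m\ge f_1$, and in Case~2 we have $N-k-1\ge2f_1$. Either way, this contradicts~\eqref{eq:K}.

In Case~1, some $u\in J$ has at least $k$ blue neighbours in $C$, since otherwise Lemma~\ref{lem:bip} applies in red to $J$ and $C$ with $d=f_1$. In Case~2, take any $u\in J$. Let $v\in J\setminus\{u\}$, and keep $k$ edges of the matching that avoid $u$ and $v$. Let $J_1\subseteq J\setminus\{u,v\}$ be a set of $k$ vertices that avoids these edges.

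Map the centres of $F'$ to $u$ and $v$, so that the heavier short leg is at $u$. Call the long legs \emph{movable}, and in Case~1 also the short leg at $u$. The last vertices of the movable legs have total weight at least $f'/3$ in Case~1, and $\pi$ in Case~2. In both cases this is at least $k$. So we can split off scaled copies of the movable legs whose last vertices weigh exactly $k$ together.

For each copy of a long leg, map its last two vertices to a uniformly random edge of the matching, with the last vertex in $C$. If it has length $3$, map its first vertex to a uniformly random vertex of $J_1$. Weights do not decrease along a leg, so all loads are at most $1$. In Case~1, spread the copy of the short leg over the free capacity of $N_b(u)\cap C$.

The free capacity of $W\setminus\{u,v\}$ now exceeds the unplaced weight by $h-2$. Let $\psi$ be the free capacity of $J\setminus\{u,v\}$. We claim that the unplaced part of one colour class weighs at most $\psi$.

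In Case~1, we have $\psi\ge|J|-2-2k\ge\sigma-k\ge|W\setminus J|$ by~\eqref{eq:W} and~\eqref{eq:case1}. So $\psi$ is at least half of the unplaced weight. In Case~2, each copy has at most one vertex of the heavier colour class in $W$. So this class has put load at most $k$ on $J$. Since $|J|-2-k\ge f_2'$, the unplaced part of the lighter class weighs at most $\psi$.

Place this part on $J\setminus\{u,v\}$, filling one vertex after the other. Place the rest of the other class on those vertices of $W\setminus\{u,v\}$ that this step did not use; we lose less than one unit of capacity. All edges between the two sets of vertices are blue, as are their edges to $u$ and $v$. So $F'$ fits in blue, a contradiction.
\end{proof}

Call a vertex \emph{red-large} if its red degree is at least $f+h$, and \emph{blue-large} if its blue degree is at least $f'+h$. Equivalently, its blue degree is less than $m'+h$, or its red degree is less than $m+h$, respectively.

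\begin{lemma}\label{lem:def}
All deficient sets of either colour are harmless. The red-large vertices form a blue clique, and the blue-large vertices form a red clique.
\end{lemma}

\begin{proof}
We may assume that $m\ge m'$. Suppose that $J$ is red-deficient and not harmless, and let $C:=N_r(J)$. By Lemma~\ref{lem:split}, $|C|<|J|<m+h$. Take distinct $u,v\in J$ and set $P:=V\setminus(C\cup\{u,v\})$. Then $P\subseteq N_b(u)\cap N_b(v)$, and
\[
|P|-f'=m+2h-2-|C|>0.
\]
By Lemma~\ref{lem:spacious}, $P$ is not spacious for $F'$ in blue. So Lemma~\ref{lem:GE} returns a blue-deficient set $J'\subseteq P$ that is not harmless. Each vertex of $J$ is joined in blue to all other vertices of $P$. Hence $J'$ avoids $J$, and $J\subseteq N_b(J')$. But then $|J'|>|J|+|P|-f'\ge m+h$, contrary to Lemma~\ref{lem:split}.

So all red-deficient sets are harmless. By Lemma~\ref{lem:GE}, the red neighbourhood of a red-large vertex is spacious. By Lemma~\ref{lem:spacious}, the red-large vertices form a blue clique. In Case~2 we are done by symmetry.

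In Case~1, suppose that $J'$ is blue-deficient. It is a red clique, so it contains at most one red-large vertex. Its other vertices number at least $|N_b(J')|$, and each has at least $m'\ge f_1'$ blue neighbours in $N_b(J')$. This contradicts Lemma~\ref{lem:bip}. Thus there is no blue-deficient set, and it follows as above that the blue-large vertices form a red clique.
\end{proof}

Lemma~\ref{lem:def} shows that condition~(ii) of Lemma~\ref{lem:key} holds in red for all $d\le m$. Condition~(iii) holds for all $d$ in Case~1. In Case~2 it holds for all $d\ge m$, by~\eqref{eq:pi} and since $\pi\ge a_2+b_2$. The corresponding statements hold in blue.

\subsection{The placement in Case~1}\label{sec:c1}

We shall apply Lemma~\ref{lem:key} in red, with $\lambda=0$ and $d=f_1$, after exchanging the colours if necessary. We name the halves so that $b\le f/2\le m$. Then $N_r(v)$ has room for $(b_1,b_2,0)$ whenever $v$ is not blue-large. Only condition~(i) and the room in $N_r(u)$ remain to be checked.

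Suppose first that there is a large vertex, say a red-large vertex $u$. Some $v\in N_r(u)$ is not blue-large. Otherwise $N_r(u)$ would be a red clique of at least $f+h$ vertices, all of red degree less than $m+h$. Lemma~\ref{lem:key} applies to the edge $uv$, a contradiction.

So there are no large vertices. Take any vertex $u$. Since
\[
N-1=\Bigl(f_1+f_2'-\frac\sigma2+h-\frac12\Bigr)+\Bigl(f_1'+f_2-\frac\sigma2+h-\frac12\Bigr),
\]
we may assume that $P:=N_r(u)$ and $O:=V\setminus P$ satisfy
\[
|P|\ge f_1+f_2'-\frac\sigma2+h-\frac12\qquad\text{and}\qquad|O|\le f_1'+f_2-\frac\sigma2+h+\frac12.
\]

Set $d':=f_1'+h+1$. Then
\[
d'|P|\ge d'f_2'+d'\Bigl(f_1-\frac\sigma2\Bigr)\ge f_2'\Bigl(d'+f_2-\frac\sigma2\Bigr)\ge f_2'|O|.
\]
So, by Lemma~\ref{lem:bip}, some $v\in P$ has fewer than $d'$ blue neighbours in $O$. This gives $|P\cup N_r(v)|\ge N-f_1'-h\ge f+h$, which is~(i).

Finally, let $Z$ be as in the definition of room. All edges between $Z\setminus P$ and $P\setminus N_r(Z)$ are blue, and $|Z\setminus P|\ge N-f\ge f_1'$. By~\eqref{eq:K}, we have $|P\setminus N_r(Z)|<f_2'$. So $|P\cap N_r(Z)|\ge f_1-\sigma/2$. By~\eqref{eq:room2}, the right-hand side of~\eqref{eq:room} is at most $f_1+\sigma/2\le|P|-1$. Thus Lemma~\ref{lem:key} applies to $uv$, and this contradiction finishes Case~1.

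\subsection{The placement in Case~2}\label{sec:c2}

Write $t:=f_2=m$. Recall that $f_1\le1.01t$, $h\le t/1000$ and $N=f_1+2t+2h$. The two colours now play the same role.

We begin with two observations on an arbitrary vertex $u$, where $P:=N_r(u)$ and $O:=V\setminus P$. By Lemma~\ref{lem:bip} with $d=\tau_1=t$, fewer than $f_1|O|/t$ vertices of $P$ have $t$ or more blue neighbours in $O$. Hence
\begin{equation}\label{eq:union}
|P\cup N_r(v)|\ge f+h\quad\text{for all but fewer than $f_1|O|/t$ vertices $v\in P$.}
\end{equation}
Next, if $Z$ is as in the definition of room, then $|Z\setminus P|\ge t$. So~\eqref{eq:K}, applied in blue, gives
\begin{equation}\label{eq:c}
|P\cap N_r(Z)|>|P|-f_1.
\end{equation}

\paragraph{Step 1: all degrees are at least $1.12t$ in both colours.}
Let $L_r$ be the set of vertices of blue degree less than $1.12t$, and let $L_b$ be the set of vertices of red degree less than $1.12t$. These sets are disjoint. Suppose they are not both empty. Since $|L_r||L_b|\le(|L_r|+|L_b|)N/4$, either some vertex of $L_r$ has at most $N/4$ red neighbours in $L_b$, or some vertex of $L_b$ has at most $N/4$ blue neighbours in $L_r$. We may assume the former, and call the vertex $u$.

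Then $|O|\le1.121t$, and
\begin{equation}\label{eq:PL}
|P\setminus L_b|\ge\frac{3N}4-1.121t\ge0.75f_1+0.379t\ge1.121f_1.
\end{equation}
By~\eqref{eq:union}, some $v\in P\setminus L_b$ satisfies condition~(i) of Lemma~\ref{lem:key}.

Let $x$ be the weight that the $A$-half has in the colour class of weight $f_1$. We name the halves so that $a\ge b$, unless this gives $x<0.1t$, in which case we exchange the names. Set $\lambda:=(f_1-t)/x$ and $d:=t$. Scaling the $A$-half by $1-\lambda$ reduces both class weights to at most $d$, as Lemma~\ref{lem:key} requires.

If we did not exchange the names, then $b\le1.005t$ and $e=\lambda a\le0.01t(x+t)/x\le0.11t$. If we did, then $b\le1.1t$, while $x\ge0.9t$ and $a\le1.005t$, so $e\le0.012t$. In both cases
\[
d+e\le1.11t\qquad\text{and}\qquad b+e\le1.115t.
\]
Hence~(iv) follows from~\eqref{eq:PL}, and $N_r(v)$ has room because $v\notin L_b$. Moreover, $|P|\ge f_1+0.879t$. By~\eqref{eq:c} and~\eqref{eq:room2}, the right-hand side of~\eqref{eq:room} for $P$ is at most $2t-0.879t+0.11t<|P|-1$. So Lemma~\ref{lem:key} applies, a contradiction.

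\medskip

From now on we name the halves so that $a\ge b$, and use Lemma~\ref{lem:key} with $\lambda=0$ and $d=f_1$. By Step~1, condition~(ii) holds, and every neighbourhood has room for $(b_1,b_2,0)$.

\paragraph{Step 2: all degrees lie strictly between $f_1+0.48t$ and $1.52t$.}
It suffices to prove the upper bound. Suppose that $|P|\ge1.52t$ for some $u$. Then $|O|\le1.492t$, so $f_1|O|/t<|P|$, and~\eqref{eq:union} gives a vertex $v$ satisfying~(i). By~\eqref{eq:c} and~\eqref{eq:room2}, the right-hand side of~\eqref{eq:room} is at most $2f_1-0.51t\le1.51t\le|P|-1$. Again Lemma~\ref{lem:key} applies.

\paragraph{Step 3: $b<0.1t$.}
We use Goodman's count of triangles~\cite{goodman}; a similar count is used for double stars in~\cite{nsz}. The number of triangles that are not monochromatic is
\[
\frac12\sum_{z\in V}|N_r(z)||N_b(z)|\le\binom N2\frac{N-1}4.
\]
In each of them, exactly one edge differs in colour from the other two. So there is an edge $uv$, say red, whose ends have at most $N/4$ common blue neighbours. Then $|N_r(u)\cup N_r(v)|\ge3N/4\ge f+h$.

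Suppose that $b\ge0.1t$. By Step~2 and~\eqref{eq:c}, we can take $c_0=0.48t$ in~\eqref{eq:room2}. So the right-hand side of~\eqref{eq:room} is at most
\[
a_1+0.53a_2=0.47a_1+0.53a\le f_1+0.53(t-b)\le f_1+0.477t\le|P|-1.
\]
Once more, Lemma~\ref{lem:key} gives a contradiction.

\paragraph{Step 4: a matching at one vertex.}
We claim that, in one of the colours, some vertex has a matching of size at least $0.74t$ between its neighbourhood and the rest of $V$. Take any $u$, and suppose that this fails for $u$ in red. By K\"onig's theorem there are sets $S\subseteq P$ and $S'\subseteq O$, joined completely in blue, with $|S|,|S'|>0.74t$ and $|S|+|S'|>2.26t$. Let $u'\in S$. Then $S'\subseteq N_b(u')$, and Step~2 gives $|S\setminus N_b(u')|>0.74t$. So the claim holds for $u'$ in blue.

We may therefore assume that the claim holds for $u$ in red. Consider the graph of all red edges that meet $P$. Using augmenting paths, extend our matching to a maximum matching $M$ of this graph. Then $M$ covers at least $0.74t$ vertices outside $P$.

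Suppose that two vertices of $P$ are uncovered. By maximality, all their red neighbours are covered, and together they send at most two red edges to each edge of $M$. So $|M|>f_1+0.48t$ by Step~2. If at most one vertex of $P$ is uncovered, then
\[
2|M|\ge|P|-1+0.74t\ge f_1+1.22t-1\ge2f_1+0.2t.
\]
In either case, Step~3 gives $|M|\ge f_1+b$.

Let $v\in P$. Put the $A$-half on a uniformly random edge of $M$, starting at an end in $P$. This causes loads of at most $f_1/(f_1+b)$. Put the $B$-half on $(y,y')$, where $y\in N_r(v)$ and then $y'\in N_r(y)$ are chosen uniformly. All red degrees exceed $f_1+b$, so this adds at most $b/(f_1+b)$ to each load. Thus $F$ fits in red.

This contradiction proves Proposition~\ref{prop}, and with it Theorems~\ref{thm:main} and~\ref{thm:pair}.

\section{Extensions and applications}\label{sec:ext}

\subsection{A balanced tree versus a larger tree}\label{sec:cor}

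\begin{proof}[Proof of Corollary~\ref{cor}]
As $t_2\ge t_2'$ and $T'$ is balanced, we have $|T'|\le|T|+1$. Theorem~\ref{thm:pair} gives $r(T,T')\le|T|+t_1'+o(|T|)$.

For the lower bound we use Burr's colouring~\cite{burr}. Take two disjoint red cliques of orders $|T|-1$ and $t_2'-1$, and colour all edges between them blue. The red components are too small to contain $T$. The blue graph is bipartite, and one of its sides is smaller than both colour classes of $T'$. Hence $r(T,T')\ge|T|+t_2'-1$. Both $t_1'$ and $t_2'$ are within $1/2$ of $|T'|/2$, so the two bounds agree asymptotically.
\end{proof}

The lower bound does not use that $T'$ is balanced. For $T'=T$ it is the lower bound in Theorem~\ref{thm:main}.

\subsection{Trees with a few additional edges}

Piguet and Stein~\cite{ps} observed that their method also embeds bipartite graphs with slightly more edges than a tree. The same is true here.

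\begin{theorem}
For each fixed $c\in\mathbb N$, Theorems~\ref{thm:main} and~\ref{thm:pair} remain true for connected bipartite graphs that arise from trees by adding at most $c$ edges, with $k_0$ depending also on $c$.
\end{theorem}

\begin{proof}
Decrease $\beta$ so that $1/\beta\ge2c+1$. In Section~\ref{sec:part}, include the ends of the additional edges among the initial seeds of a spanning tree. There are still at most $2/\beta$ initial seeds. Each additional edge joins an $A$-seed to a $B$-seed. Since $U_A$ and $U_B$ are completely joined in the colour of the embedding, the embedding of Section~\ref{sec:emb} preserves these edges. The lower bound is inherited from the spanning tree.
\end{proof}

\end{document}
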